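\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Only Manifolds, All Manifolds: A $1/N$ Expansion without Topological Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The graphs of colored Group Field Theory are dual to normal pseudo manifolds, which are in general singular. We prove that in dimension $n\ge 3$ no choice of propagator with finitely many components removes all the singular graphs, unless it removes all graphs.

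We then construct, in every dimension, propagators with polynomially many components in $N$ for which every singular graph with at most $N$ vertices has amplitude exactly zero. To {\it all} orders, the $1/N$ expansion of these models contains only closed orientable piecewise linear manifolds, and it contains all of them. A manifold first appears at the order given by its minimal number of handles, and each order is a convergent series.
\end{abstract}

\section{Introduction: Sums over Manifolds}
\label{sec:intro}

The Feynman graphs of a matrix model are surfaces. Every closed orientable surface occurs, the $1/N$ expansion sorts them by genus, and the sum at fixed genus converges. Tensor models and Group Field Theories (GFT) \cite{Bou} aim at a similar sum over topologies in dimension $n\ge 3$. Their graphs encode gluings of $n$ simplices, but such a gluing is usually not a manifold \cite{DPP}.

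Gurau proved in \cite{Lost} that the graphs of the colored models \cite{Color} are always dual to normal pseudo manifolds.\footnote{The claims of \cite{Lost} about uncolored models were debated in \cite{Sme}. We only use its results on colored graphs.} The links of a pseudo manifold need not be spheres, and \cite{Lost} ends by asking for a regime in which manifolds dominate.

The $1/N$ expansion of the colored models \cite{GR} gave a first answer. Its leading order consists of a special family of spheres, the melonic graphs. The other manifolds appear at higher orders, mixed with singular spaces \cite{CCDG}. More is known for $n=3$. Carrozza and Oriti bounded the amplitudes in terms of the genera of the links \cite{CO}. Baratin, Freidel and Gurau added indices which weight each link by its Euler characteristic \cite{BFG}. Closest to our work, Fukuma, Sugishita and Umeda built models of triangles and hinges which, in a limit of their parameters, generate exactly the triangulated three dimensional manifolds \cite{FSU}. These three results rely on the fact that the Euler characteristic recognizes the two dimensional sphere. For $n=4$ all the links can have the homology of a sphere without being spheres, and for $n\ge 6$ no algorithm recognizes manifolds. We know of no earlier model in dimension $n\ge 4$ which keeps all the manifolds and discards all the singular spaces.

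In this paper we construct such models in every dimension. We keep the colored interaction and change only the propagator. The fields have a number of components polynomial in $N$, and the free energy is
\begin{equation}\label{eq:intro}
F_N(z)=\sum_{m\ge 2}N^{-m}F^{(m)}(z)+O\bigl(z^{\lfloor N/2\rfloor+1}\bigr)\;,
\end{equation}
where $z$ counts pairs of simplices and the series $F^{(m)}$ do not depend on $N$. Theorem \ref{th:main} shows the following.
\begin{itemize}
\item Every graph in every $F^{(m)}$ is dual to a closed orientable piecewise linear (PL) manifold, and has a positive weight.
\item Every closed connected orientable PL manifold $M$ occurs. It first does so for $m=h(M)$, the least number of handles in a handle decomposition of $M$.
\item All the $F^{(m)}$ converge in a common disk.
\end{itemize}
For $n=2$ one has $h(M)=2+2g$ with $g$ the genus, and for $n=3$ the same formula holds with $g$ the Heegaard genus. In all dimensions $h(M)=2$ only for the PL sphere. Thus the three properties of matrix models listed above hold for every $n$.

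The construction has a price. At finite $N$ singular graphs survive in the remainder of (\ref{eq:intro}), and the propagator is not positive semidefinite, so the model is defined perturbatively. Theorem \ref{th:nogo} shows that neither feature can be avoided, and that the number of components must grow at least like a power of $N$.

One could try to write a list of all the small manifold graphs into the propagator. That list is superexponentially long \cite{CP}, and for $n\ge 6$ it cannot be computed. Instead, we let the indices carry a {\it certificate} that each link is a sphere, together with a certificate for a handle decomposition. Checking these certificates involves only conditions between neighboring vertices and conditions of the form ``this bubble contains exactly one marked vertex''. A condition of the second kind is not local, but it can be imposed by summing over auxiliary indices.

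Several ingredients are borrowed. The first certificate is a good orientation in the sense of Kalai \cite{Kal}. The second is a discrete gradient in the sense of Forman \cite{For}. They exist after subdivision by theorems of Adiprasito and Benedetti \cite{AB,Ben2}. Checking global properties through distance labels comes from distributed computing \cite{KKP}, indices running through bubbles appear in \cite{BFG,FSU}, and weights given by power sums appear in the dually weighted matrix models \cite{KSW}. Our contribution is to turn these certificates into Feynman rules.

The plan is the following. Section \ref{sec:top} describes colored graphs and the two certificates. Section \ref{sec:models} defines the colored models and shows which sums their propagators can perform. Section \ref{sec:nogo} proves that singularities are unavoidable at finite cutoff. Section \ref{sec:main} constructs the new models and proves the main theorem, which we discuss in section \ref{sec:conc}. The facts we need about subdivisions are collected in the appendix. We consider only vacuum graphs.

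\section{Colored Graphs and PL Manifolds}
\label{sec:top}

Fix $n\ge 2$ and the set of colors $\cC=\{0,\dots,n\}$. A {\it graph} $\cG$ is finite and connected, its lines join positive to negative vertices, and each vertex meets exactly one line of each color. Multiple lines are allowed. We write $|\cG|$ for the number of vertices and $v^c$ for the neighbor of $v$ along the line of color $c$.

For $J\subseteq\cC$, a {\it $J$-cell} is a connected component of the subgraph formed by all the vertices and by the lines whose colors are {\it not} in $J$. These are the bubbles of \cite{Lost}, labeled by the missing colors. The dual gluing $\Delta^{\cG}$ has one simplex of dimension $|J|-1$ for each $J$-cell with $J\neq\emptyset$, and we identify the two. In particular the vertices, lines and bicolored cycles of $\cG$ are the simplices of dimension $n$, $n-1$ and $n-2$. If $|J|\ge2$, the {\it facets} of a $J$-cell are the $(J\setminus b)$-cells, $b\in J$, which contain it as a subgraph.

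We use the following standard facts \cite{Lost,FGG}. The space $\Delta^{\cG}$ is orientable and each closed simplex embeds in it. A $\{c\}$-cell $\cB$ is itself a graph with $n$ colors, and $\Delta^{\cB}$ is the link of the corresponding $0$ simplex. The space $\Delta^{\cG}$ is a PL manifold if and only if all these links are PL spheres. Otherwise we call $\cG$ {\it singular}.

The barycentric subdivision of $\Delta^{\cG}$ is a simplicial complex in the usual sense, dual to a graph $\sd\cG$. The vertices of $\sd\cG$ are the pairs $(v,\pi)$ with $\pi$ a permutation of $\cC$. The sign of $(v,\pi)$ is the product of the signs of $v$ and $\pi$, and its neighbors are
\begin{equation}\label{eq:sd}
(v,\pi)^c=\bigl(v,\pi\circ(c\;\,c+1)\bigr)\quad\text{for } c<n\;,\qquad (v,\pi)^n=\bigl(v^{\pi(n)},\pi\bigr)\;.
\end{equation}
Every closed connected orientable PL manifold is some $\Delta^{\cG}$: subdivide a triangulation barycentrically and color by dimension.

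\subsection{Good orientations}

Fix a color $c$, and orient all the lines of the other colors so that there is no directed cycle. A {\it source} of a cell is a vertex at which no line of that cell arrives. Every $J$-cell with $c\in J$ has at least one source. Following \cite{Kal}, we call the orientation {\it good} if each of these cells has exactly one. We set
\begin{equation}
s(\cG)=\prod_{c\in\cC}\#\{\text{good orientations of the lines of colors}\neq c\}\;.
\end{equation}

Recall that a pure simplicial complex is {\it shellable} if its top simplices can be ordered so that each one, after the first, meets the union of the earlier ones in a nonempty union of its facets.

\begin{proposition}\label{prop:good}
\begin{itemize}
\item[(a)] If $s(\cG)>0$, then $\Delta^{\cG}$ is a PL manifold.
\item[(b)] If $\Delta^{\cG}$ is a simplicial complex whose vertex links are shellable, then $s(\cG)>0$.
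\item[(c)] If $n\le3$ and $\Delta^{\cG}$ is a manifold, then $s(\cG)>0$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof:} Goodness is a separate condition on each $\{c\}$-cell $\cB$. We fix one, with $q$ vertices.

(a) Order the vertices $v_1,\dots,v_q$ of $\cB$ compatibly with a good orientation. The first vertex of any cell of $\cB$ is a source, hence is its only source. So a cell through $v_i$ contains an earlier vertex if and only if it contains a line arriving at $v_i$. In $\Delta^{\cB}$, this says that the simplex $v_i$ meets the union $U_{i-1}$ of the earlier simplices exactly in the facets dual to the lines arriving at $v_i$. Each such facet lies in only one earlier simplex. For $i>1$ there is at least one such facet, because $\cB$ has only one source.

Suppose $U_{i-1}$ is a PL ball. If some line leaves $v_i$, then $U_i$ is the union of two PL balls of dimension $n-1$ meeting in an $(n-2)$ ball of their boundaries, hence is a PL ball \cite{RS}. At the first $v_i$ which no line leaves, the whole boundary of $v_i$ lies in the sphere $\partial U_{i-1}$, hence equals it. Then $U_i$ is a PL sphere. It has no free facet, so it is all of $\Delta^{\cB}$.

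(b) Orient the lines of $\cB$ according to a shelling order. If $v_i$ is not the first simplex containing a given face, possibly the empty one, then this face lies in a facet which $v_i$ shares with an earlier simplex. So $v_i$ is not a source of the corresponding cell.

(c) For $n=2$, $\cB$ is a cycle and the claim is clear. For $n=3$, any two lines at a vertex of $\cB$ lie on a bicolored cycle, so $\cB$ has no cut vertex. It therefore has an acyclic orientation with one source and one sink \cite{LEC}. The outdegrees add up to $3q/2$, so $q/2-1$ vertices have outdegree two. Summed over all the bicolored cycles, the number of sources is
\[
\sum_v\binom{\text{outdeg}\,v}{2}=3+\Bigl(\frac q2-1\Bigr)=\frac q2+2\;.
\]
Since $\Delta^{\cB}$ has Euler characteristic $2$, this is also the number of bicolored cycles. Hence each has exactly one source. \qed

\subsection{Gradients and handles}

A {\it gradient} on $\Delta^{\cG}$ \cite{For,Cha} is a set of disjoint pairs $(\tau,\sigma)$ of nonempty simplices, with $\tau$ a facet of $\sigma$, which has no closed path. Here a {\it path} is a sequence of pairs $(\tau_0,\sigma_0),(\tau_1,\sigma_1),\dots$ in which $\tau_{i+1}$ is a facet of $\sigma_i$ different from $\tau_i$. The unpaired simplices are {\it critical}. We denote by $g_m(\cG)$ the number of gradients with exactly $m$ critical simplices.

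Let $h(M)$ be the least number of handles in a PL handle decomposition of a closed PL manifold $M$. The next proposition follows from results of Adiprasito and Benedetti. We derive it in the appendix.

\begin{proposition}\label{prop:handles}
Let $\Delta^{\cG}$ be a PL manifold $M$.
\begin{itemize}
\item[(a)] If $g_m(\cG)>0$, then $m\ge h(M)$.
\item[(b)] For all large enough $k$, both $s(\sd^k\cG)$ and $g_{h(M)}(\sd^k\cG)$ are positive.
\end{itemize}
\end{proposition}

We also need to count the graphs which carry a gradient with few critical simplices. For simplicial manifolds an exponential bound is due to Benedetti \cite{Ben1}, extending \cite{DJ,BZ}. We prove the version for colored graphs.

\begin{proposition}\label{prop:count}
Up to isomorphism, the number of graphs with $q$ vertices and $g_m(\cG)>0$ is at most $m!\,\bigl(8(n+3)^{n+1}\bigr)^q$.
\end{proposition}

\noindent{\bf Proof:} Choose a gradient with $m$ critical simplices. A line is either paired with one of its end vertices, or critical, or paired with a bicolored cycle through it. The lines of the first kind form a spanning forest, since a cycle of them would give a closed path. Root its trees and draw it in the plane. There are at most $4^q$ rooted plane forests.

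Record the sign of each vertex. On each half line record one of $n+3$ labels: towards the parent, towards a child, critical, or, for a line of the third kind, the second color of the cycle paired with it. Record also how the critical half lines are joined, which leaves at most $m!$ choices. It remains to show that these data determine the lines of the third kind.

Suppose that two half lines of color $c$, both labeled $b$ and not yet joined, are connected by a walk of known lines with colors $b,c,\dots,b$. They lie on one bicolored cycle, and both belong to lines paired with this cycle. So they are the two halves of one line, and we may join them.

Such a step is available as long as some line is unknown. Indeed, if $(f,e)$ and $(f',e')$ are two pairs consisting of a cycle and a line, and $e'\ne e$ lies on $f$, then $(f',e'),(f,e)$ is a path. As there is no closed path, some unknown line $e$ is the only unknown line on its cycle $f$. The rest of $f$ is the required walk. \qed

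\section{Colored Models and Local Rules}
\label{sec:models}

Let $I$ be a finite set, and consider fields $\psi^c,\bar\psi^c:I^n\to\mathbb{C}$ for $c\in\cC$. The colored interaction \cite{Color,Lost} is
\begin{equation}\label{eq:int}
S_{int}=\lambda\sum_{\alpha}\prod_{c\in\cC}\psi^c\bigl((\alpha_{cb})_{b\neq c}\bigr)\;,\qquad \alpha_{cb}=\alpha_{bc}\in I\;,
\end{equation}
and $\bar S_{int}$ is the same expression in $\bar\lambda$ and $\bar\psi$. The index $\alpha_{cb}$ is carried by the strand shared by the half lines $c$ and $b$.

A {\it colored model} is a choice of propagators $\langle\psi^c(\alpha)\bar\psi^c(\beta)\rangle=C^c_{\alpha\beta}$, all other contractions being zero. The $C^c$ are arbitrary complex $D\times D$ matrices, where $D=|I|^n$ is the number of components of a field. Wick's rule defines the formal power series
\begin{equation}\label{eq:free}
F(z)=\log\bigl\langle e^{-S_{int}-\bar S_{int}}\bigr\rangle=\sum_{\cG}\frac{z^{|\cG|/2}}{|\Aut\cG|}\,A(\cG)\;,\qquad z=\lambda\bar\lambda\;.
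\end{equation}
The amplitude $A(\cG)$ is the product of the propagators of the lines, summed over the strand indices at all the vertices. Automorphisms preserve colors and signs. The colored GFT of \cite{Lost} over a finite group $I$ is the case where $C^c$ is proportional to the projector on left invariant functions.

A {\it local rule} is a finite set $X$ of states together with a function $W:X^{n+2}\to\mathbb{C}$. Its state sum is
\begin{equation}
Z_W(\cG)=\sum_{(\phi_v)\in X^{|\cG|}}\;\prod_v W(\phi_v;\phi_{v^0},\dots,\phi_{v^n})\;.
\end{equation}

\begin{lemma}\label{lem:local}
For every local rule and every $k\ge0$ there is a colored model with $A(\cG)=Z_W(\sd^k\cG)$ for all $\cG$, and with $|I|=|X|^{(n+2)((n+1)!)^k}$.
\end{lemma}

\noindent{\bf Proof:} Let first $k=0$, and take $I=X^{n+2}$. Set $C^c_{\alpha\beta}=0$ unless $\alpha=(\iota,\dots,\iota)$ and $\beta=(\iota',\dots,\iota')$, where
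\[
\iota=(\phi;\phi_0,\dots,\phi_n)\;,\quad \iota'=(\phi';\phi'_0,\dots,\phi'_n)\;,\quad \phi_c=\phi'\;,\quad \phi'_c=\phi\;.
\]
In that case set $C^c_{\alpha\beta}=1$ for $c\neq0$, and $C^0_{\alpha\beta}=W(\iota)W(\iota')$. Any two half lines of a vertex $v$ share a strand, so in a nonzero term all the strands of $v$ carry the same $\iota_v$. The remaining conditions say that $\iota_v$ lists the state of $v$ and the states of its neighbors. Each vertex meets one line of color $0$, so $A(\cG)=Z_W(\cG)$.

By (\ref{eq:sd}), the neighbors of $(v,\pi)$ lie over $v$ or over a neighbor of $v$. Grouping the states and the weights of the $(n+1)!$ vertices over $v$, we write $Z_W(\sd\cG)$ as the state sum on $\cG$ of a local rule with states $X^{(n+1)!}$. Iterating gives the general case. \qed

\subsection{Counting marks in a cell}

Fix an integer $\Lambda\ge2$ and define complex numbers $x_1,\dots,x_\Lambda$ by
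\[
\prod_{j=1}^{\Lambda}(1-x_ju)=\sum_{l=0}^{\Lambda}\frac{(-u)^l}{l!}\;.
\]
The logarithm of the right hand side is $-u+O(u^{\Lambda+1})$. Comparing coefficients,
\begin{equation}\label{eq:power}
\sum_{j=1}^{\Lambda}x_j^{\,r}=\delta_{r,1}\qquad\text{for }1\le r\le\Lambda\;.
\end{equation}

Fix $J\subseteq\cC$ and suppose that some vertices of $\cG$ are {\it marked}. Give each vertex two auxiliary variables $d_v\in\{0,\dots,\Lambda-1\}$ and $j_v\in\{1,\dots,\Lambda\}$, and the weight
\begin{equation}\label{eq:gadget}
E_v=\prod_{b\notin J}\one[j_v=j_{v^b}]\times
\begin{cases}
x_{j_v}\,\one[d_v=0] & \text{if $v$ is marked,}\\[2pt]
\one\bigl[d_v=1+\min_{b\notin J}d_{v^b}\bigr] & \text{otherwise,}
\end{cases}
\end{equation}
with $\min\emptyset=\infty$.

\begin{lemma}\label{lem:one}
Let $|\cG|\le\Lambda$. Then $\sum_{d,j}\prod_vE_v$ equals $1$ if every $J$-cell contains exactly one marked vertex, and $0$ otherwise.
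\end{lemma}

\noindent{\bf Proof:} The sum factors over the $J$-cells. Consider one with $r$ marked vertices. If $r=0$, the condition on $d$ fails at a vertex where $d$ is smallest, and the factor is $0$.

If $r\ge1$, the distance inside the cell to the set of marked vertices satisfies the conditions on $d$. It is the only solution. Indeed, any solution changes by at most one along a line of the cell, so it is at most this distance. Also, from an unmarked vertex one can always step to a neighbor where $d$ is smaller by one, so it is at least this distance. Finally $j$ is constant on the cell, and summing over it gives $\sum_jx_j^{\,r}=\delta_{r,1}$. \qed

\section{Singularities at Finite Cutoff}
\label{sec:nogo}

Before building the new models we determine what a single colored model cannot do. The obstruction comes from cyclic branched covers. The covers and the partial transposition used below also occur in replica computations of the entanglement negativity \cite{CCT}.

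\begin{theorem}\label{th:nogo}
Let $n\ge3$, and consider a colored model with $D$ components in which $A(\cG)\neq0$ for some graph $\cG$.
\begin{itemize}
\item[(a)] Some singular graph with at most $(D^2+2)|\cG|$ vertices has a nonzero amplitude. Moreover, the graphs with nonzero amplitude have two dimensional links of arbitrarily large genus.
\item[(b)] If all the $C^c$ are positive semidefinite, a singular graph with eight vertices has a nonzero amplitude.
\end{itemize}
\end{theorem}

\noindent{\bf Proof:} Choose a positive vertex $v$ of $\cG$. Take $r$ copies of $\cG$, indexed by $i\in\mathbb{Z}_r$, and reconnect two lines in each. The line of color $1$ at $v$ in copy $i$ now ends at $v^1$ in copy $i+1$. The line of color $2$ at $v$ in copy $i$ now ends at $v^2$ in copy $i-1$. Call the result $\cG_r$, so that $\cG_1=\cG$.

Let $\cB$ be the component of $v$ formed by the colors $0,1,2$, and let $\cB_r$ be its preimage in $\cG_r$. Both $\cG_r$ and $\cB_r$ are connected, because the former ends of each reconnected line are still joined by the rest of its cycle of colors $01$ or $02$. The cycles of colors $01$, $02$ and $12$ through $v$ shift the copy by $\pm1$, $\pm1$ and $\pm2$. They lift to $1$, $1$ and $\gcd(2,r)$ cycles. Every other bicolored cycle of $\cB$ lifts to $r$ cycles. Therefore
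\begin{equation}
\chi(\Delta^{\cB_r})=r\bigl(\chi(\Delta^{\cB})-3\bigr)+2+\gcd(2,r)\le 2+\gcd(2,r)-r\;.
\end{equation}
The surface $\Delta^{\cB_r}$ is the link of an $(n-3)$ simplex. For $r\ge3$ it is not a sphere, so $\cG_r$ is singular, and its genus tends to infinity with $r$.

Detach the two lines from $v$ in $\cG$. Let $R(a,b;a',b')$ be the resulting amplitude, where $a,b\in I^n$ are the indices of $v$ for the colors $1,2$, and $a',b'$ those of the loose ends. Define the $D^2\times D^2$ matrix $Q_{(a',b),(a,b')}=R(a,b;a',b')$. The reconnection imposes $a_i=a'_{i+1}$ and $b'_i=b_{i+1}$, so
\begin{equation}
A(\cG_r)=\Tr Q^r\;.
\end{equation}
Since $\Tr Q\neq0$, the number $l$ of distinct nonzero eigenvalues of $Q$ satisfies $1\le l\le D^2$. By the Vandermonde determinant, $\Tr Q^r$ cannot vanish for $l$ consecutive values of $r$. This proves (a).

For (b), write $C^c=P^c(P^c)^\dagger$ and absorb the factors into the vertices. The positive vertex becomes a tensor $T\ne0$, and the negative vertex its complex conjugate. Apply the construction to the graph with two vertices. Then $R(a,b;a',b')=\sum_\gamma T_{ab\gamma}\overline{T_{a'b'\gamma}}$, where $\gamma$ collects the other colors. So $Q$ is Hermitian with positive trace, and $A(\cG_4)=\Tr Q^4>0$. \qed

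\medskip

Thus a model which keeps a given graph $\cG$ and removes all the singular graphs with at most $N$ vertices must have $D^2>N/|\cG|-2$. For $N\ge8$, its propagators cannot all be positive semidefinite.

\section{Colored Models and Manifolds}
\label{sec:main}

We now define a local rule $W_{\Lambda,y}$, depending on the cutoff $\Lambda$ and on a number $y$. From here on $J$ is a nonempty subset of $\cC$. The {\it main variables} of a vertex $v$ are
\begin{itemize}
\item a {\it height} $H^c(v)\in\{0,\dots,\Lambda-1\}$ for each color $c$,
\item a {\it pointer} $\xi_J(v)\in J\cup\{*\}$ for each $J$, equal to $*$ when $|J|=1$,
\item a {\it time} $t_J(v)\in\{0,\dots,2^{n+1}\Lambda\}$ for each $J$.
\end{itemize}
From the main variables of $v$ and of its neighbors we compute
\begin{align}
\mu^c_J(v)&=\prod_{b\notin J}\one\bigl[H^c(v)<H^c(v^b)\bigr]\quad\text{for }c\in J\;,\qquad \rho_J(v)=\mu_J^{\min J}(v)\;,\nonumber\\
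\nu_J(v)&=\rho_J(v)\,\one[t_J(v)=0]+\sum_{b\notin J}\rho_{J\cup b}(v)\,\one[\xi_{J\cup b}(v)=b]\;.
\end{align}
The weight of $v$ is zero unless the following conditions hold for all $c$ and $J$.
\begin{itemize}
\item[(R1)] $H^c(v)\neq H^c(v^b)$ for all $b\neq c$, and, with $\max\emptyset=-1$,
\[
H^c(v)=1+\max\bigl\{H^c(v^b)\;\big|\;b\neq c,\ H^c(v^b)<H^c(v)\bigr\}\;.
\]
\item[(R2)] $\xi_J(v)=\xi_J(v^b)$ and $t_J(v)=t_J(v^b)$ for all $b\notin J$.
\item[(R3)] If $\xi_J(v)=b\neq*$, then
\[
t_J(v)=0\;,\qquad t_{J\setminus b}(v)=1+\max_{b'\in J\setminus b}t_{J\setminus b'}(v)\;.
\]
\item[(R4)] $\nu_J(v)\le1$.
\end{itemize}
When they hold, the weight of $v$ is the product of
\begin{itemize}
\item[(W1)] a factor (\ref{eq:gadget}) for each $J$ and each $c\in J$, where $v$ is marked if $\mu^c_J(v)=1$,
\item[(W2)] a factor (\ref{eq:gadget}) for each $J$, where $v$ is marked if $\nu_J(v)=1$,
\item[(W3)] a factor $y$ for each $J$ such that $\rho_J(v)=1$, $\xi_J(v)=*$ and $t_J(v)=0$.
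\end{itemize}
Each factor (\ref{eq:gadget}) has its own auxiliary variables, which are part of the state of $v$. The weight depends only on the states of $v$ and of its neighbors, so this is a local rule. The number of variables depends only on $n$, so $|X|$ is polynomial in $\Lambda$.

\begin{lemma}\label{lem:exact}
If $|\cG|\le\Lambda$, then
\begin{equation}
Z_{W_{\Lambda,y}}(\cG)=s(\cG)\sum_m g_m(\cG)\,y^m\;.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Fix the main variables and sum over the auxiliary ones. By lemma \ref{lem:one}, the factors (W1) and (W2) become the constraints
\begin{equation}\label{eq:constraints}
\sum_{v\in\tau}\mu^c_J(v)=1\;,\qquad\sum_{v\in\tau}\nu_J(v)=1\;,
\end{equation}
for every $J$-cell $\tau$ and every $c\in J$.

{\it Step 1: the heights.} Given a solution $H^c$ of (R1), orient each line of color different from $c$ towards its higher end. This orientation is acyclic, and by induction $H^c(v)$ is the length of the longest directed path ending at $v$. Conversely, for any acyclic orientation this length is less than $\Lambda$, solves (R1), and gives back the orientation. Moreover $\mu^c_J(v)=1$ exactly when $v$ is a source of its $J$-cell. So the first constraint in (\ref{eq:constraints}) selects the good orientations, and there are $s(\cG)$ choices of heights. Fix one. Every $J$-cell now has exactly one vertex with $\rho_J=1$, which we call its root.

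{\it Step 2: pointers and times give a gradient.} By (R2), pointers and times are functions of the cells. We say that a $J$-cell with pointer $b$ points at its facet of type $J\setminus b$. A cell pointing at $\tau$ is a subgraph of $\tau$ and has exactly one root. Hence the second constraint in (\ref{eq:constraints}) reads
\begin{equation}\label{eq:match}
\one[t(\tau)=0]+\#\{\text{cells pointing at }\tau\}=1\;.
\end{equation}
So at most one cell points at $\tau$. A cell which points has time $0$ by (R3), hence no cell points at it. The pointers therefore define disjoint pairs. By (R3) the times $t(\tau_i)$ strictly decrease along any path, so there is no closed path.

{\it Step 3: each gradient arises once.} A gradient fixes the pointers. Equation (\ref{eq:match}) forces $t=0$ on the cells at which nothing points. On the other cells (R3) is a recursion, which has a unique solution because there is no closed path. This solution is positive and at most the number of cells, hence at most $2^{n+1}\Lambda$. So (\ref{eq:match}) holds, and it implies (R4).

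The critical cells are those with pointer $*$ and time $0$. Each of them receives one factor (W3), at its root. \qed

\medskip

We can now prove the main result. The integer $k$ in it is the number of times each simplex is subdivided before the rule is applied. The simplest model is $k=0$.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $k\ge0$. There is a constant $\kappa=\kappa(n,k)$ and, for each $N\ge2$, a colored model with at most $N^\kappa$ components, such that for all graphs with $|\cG|\le N$
\begin{equation}\label{eq:amp}
A_N(\cG)=\sum_{m\ge2}w_m(\cG)\,N^{-m}\;,\qquad w_m(\cG)=s(\sd^k\cG)\,g_m(\sd^k\cG)\;.
\end{equation}
The nonnegative integers $w_m(\cG)$ have the following properties.
\begin{itemize}
\item[(i)] If $w_m(\cG)\neq0$, then $\Delta^{\cG}$ is a closed orientable PL manifold $M$ with $h(M)\le m$. In particular, singular graphs vanish to all orders, and the leading order contains only PL spheres.
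\item[(ii)] For every closed connected orientable PL manifold $M$ of dimension $n$, some graph dual to $M$ has $w_{h(M)}(\cG)>0$.
\item[(iii)] If $\Delta^{\cG}$ is a PL manifold $M$, then $w_{h(M)}(\cG)>0$ for all $k\ge k_0(\cG)$. For $n\le3$ and every $k$, the amplitude (\ref{eq:amp}) is nonzero if and only if $\Delta^{\cG}$ is a manifold.
\item[(iv)] There is a constant $\Gamma=\Gamma(n,k)$ such that all the series
\[
F^{(m)}(z)=\sum_{\cG}\frac{w_m(\cG)}{|\Aut\cG|}\,z^{|\cG|/2}
\]
converge for $|z|<1/\Gamma$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof:} Apply lemma \ref{lem:local} to $W_{\Lambda,y}$ with $\Lambda=((n+1)!)^kN$ and $y=1/N$. The number of components is polynomial in $N$. If $|\cG|\le N$ then $|\sd^k\cG|\le\Lambda$, and lemma \ref{lem:exact} gives (\ref{eq:amp}) with a sum over all $m$.

Subdivision does not change the PL type. So (i) follows from propositions \ref{prop:good}(a) and \ref{prop:handles}(a) applied to $\sd^k\cG$. A closed manifold needs at least two handles, so the sum starts at $m=2$. If two handles suffice, it is the union of two PL balls along their boundaries, hence a PL sphere.

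Property (iii) follows from propositions \ref{prop:handles}(b) and \ref{prop:good}(c), since every graph has at least one gradient, the empty one. For (ii), take any graph $\cG'$ dual to $M$ and put $\cG=\sd^{k_0(\cG')}\cG'$.

For (iv), consider a graph with $q$ vertices. It has $nq/2$ lines of color different from $c$, so $s\le2^{n(n+1)q/2}$. It has at most $2^{n+1}q$ cells, and a gradient is determined by its pointers, so $g_m\le(n+2)^{2^{n+1}q}$. By (\ref{eq:sd}), $\cG$ can be recovered from $\sd^k\cG$ once each vertex is labeled by its $k$ permutations. So a graph with $q$ vertices is isomorphic to $\sd^k\cG$ for at most $((n+1)!)^{kq}$ graphs $\cG$. We combine these three bounds with proposition \ref{prop:count} for $q=2p\,((n+1)!)^k$ and obtain
\[
\sum_{|\cG|=2p}w_m(\cG)\le m!\,\Gamma^p\;,
\]
with $\Gamma$ depending only on $n$ and $k$. \qed

\medskip

Inserting (\ref{eq:amp}) into (\ref{eq:free}) gives the expansion (\ref{eq:intro}). We add three comments.

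First, the theorem applies on top of any colored GFT with the interaction (\ref{eq:int}). Let each strand carry an element of $I$ as well as a group element, and take the tensor product of the two propagators. The amplitudes multiply. In this way the regularized amplitudes of \cite{Lost} are multiplied by (\ref{eq:amp}), and the singular graphs with at most $N$ vertices drop out.

Second, one may prefer propagators with nonnegative entries. Fix an integer $\ell\ge1$. In (\ref{eq:gadget}), let $j$ take $N^\ell$ values and set all $x_j=N^{-\ell}$. A cell without marks still gives $0$, and a cell with $r\ge1$ marks now gives $N^{-\ell(r-1)}$. The heights are still determined by orientations and the times by the pointers, so for a fixed graph the number of choices of the main variables is bounded independently of $N$. The amplitude becomes $A_N(\cG)+O(N^{-\ell})$. All the orders $m<\ell$ are thus those of theorem \ref{th:main}, and are obtained without cancellations.

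Third, for $n\ge6$ the dependence of $k_0$ on $\cG$ cannot be removed. Given a graph with $n$ colors dual to a PL manifold, join it to its mirror copy by lines of a new color. The result is dual to the suspension, which is a PL manifold only if the original is a PL sphere. By Novikov's theorem \cite{VKF}, no algorithm recognizes the PL sphere in dimension $n-1\ge5$. So no family of models in which the vanishing of an amplitude is decidable can keep, for each $N$, exactly the nonsingular graphs among those with at most $N$ vertices.

\section{Conclusion}
\label{sec:conc}

Coloring restricts the gluings generated by a GFT to normal pseudo manifolds. We have shown that, with the same interaction, a change of propagator restricts them further to PL manifolds. This holds in every dimension and to all orders in $1/N$, and no closed orientable PL manifold is lost. The number of handles plays the role which the genus has in matrix models, and each order converges. Singular graphs return at perturbative orders which grow with $N$, as theorem \ref{th:nogo} says they must.

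Our results are perturbative, and we have not tried to make the exponent $\kappa$ small. The triangulations are not weighted uniformly: each is counted with its number of certificates, which lies between $1$ and an exponential of its volume. We have not determined the critical behavior of the series $F^{(m)}$. For $n=4$ and $n=5$, we also do not know whether one family of models of polynomial size can keep every colored triangulation of every manifold, as ours does for $n=3$.

\appendix
\section{Remarks on Subdivisions}

We derive proposition \ref{prop:handles} from the following published results. The remarks below are essentially contained in \cite{AB,Ben2}, and we include the arguments to cover exactly the form we use.
\begin{itemize}
\item[(F1)] For a closed PL manifold $M$, the number $h(M)$ is the least number of critical simplices of a gradient on a simplicial complex PL homeomorphic to $M$ \cite{Ben2}.
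\item[(F2)] The second barycentric subdivision of a rectilinear triangulation of a convex polytope is shellable. Every PL sphere becomes shellable after finitely many barycentric subdivisions \cite{AB}.
\item[(F3)] Joins and barycentric subdivisions of shellable complexes are shellable (see \cite{AB}). A shellable ball, after removal of the interior of any top simplex, collapses onto its boundary \cite{Ben1}.
\item[(F4)] If the simplicial complexes $K$ and $L$ are PL homeomorphic, some $\sd^rK$ is isomorphic to a rectilinear subdivision of $L$ \cite[Chapter 1]{Zee}.
\end{itemize}

\begin{remark}\label{rem:transfer}
Let $L$ be a simplicial complex or a gluing $\Delta^{\cG}$. Let $L'$ be a simplicial subdivision of $L$ which is shellable on every simplex of $L$, for instance $\sd L$. If $L$ has a gradient with $m$ critical simplices, so does $L'$.
\end{remark}

\noindent{\bf Proof:} Such a gradient exists if and only if the complex can be dismantled by elementary collapses and $m$ deletions of a maximal simplex \cite{For,Cha}. We imitate each step in $L'$ using (F3). To delete $\sigma$, delete one of its top simplices and collapse the rest of its interior. To collapse a pair $(\tau,\sigma)$, first collapse a top simplex of $\tau$ with the top simplex of $\sigma$ containing it. Then collapse the rest of the interior of $\sigma$, and finally the rest of the interior of $\tau$. \qed

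\begin{remark}\label{rem:links}
Let the simplicial complex $K$ be a closed PL manifold. For all large $k$, the link of every nonempty simplex of $\sd^kK$ is shellable.
\end{remark}

\noindent{\bf Proof:} Call a simplex bad if its link is not shellable. The empty link counts as shellable. A simplex $\sigma$ of $\sd^{k+1}K$ is a chain of simplices of $\sd^kK$. Call the largest one, $\tau$, its carrier. Then $\dim\sigma\le\dim\tau$ and
\[
\lk\sigma\cong Y*\sd(\lk\tau)\;,
\]
where $Y$ is a join of barycentrically subdivided boundaries of simplices, and is empty when $\dim\sigma=\dim\tau$. By (F3), the carrier of a bad simplex is bad.

Suppose that bad simplices exist for arbitrarily large $k$. By K\"onig's lemma there is an infinite sequence of them, each the carrier of the next. Their dimensions are eventually constant. From then on their links are the successive barycentric subdivisions of one PL sphere, which contradicts (F2). \qed

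\medskip

\noindent{\bf Proof of proposition \ref{prop:handles}:} Put $K=\sd\Delta^{\cG}$. If $g_m(\cG)>0$, remark \ref{rem:transfer} gives a gradient on $K$ with $m$ critical simplices, and (F1) gives (a).

For (b), use (F1) to choose a complex $L$, PL homeomorphic to $K$, which has a gradient with $h(M)$ critical simplices. By (F4) and (F2), some $\sd^{r+2}K$ is isomorphic to a subdivision of $L$ which is shellable on every simplex of $L$. By remark \ref{rem:transfer}, this complex and all its further barycentric subdivisions have a gradient with $h(M)$ critical simplices. Finally, remark \ref{rem:links} and proposition \ref{prop:good}(b) give $s(\sd^k\cG)>0$ for all large $k$. \qed

\end{document}
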